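\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\allowdisplaybreaks
\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\diver}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A degenerate diffusion system]{Global smooth solutions and uniqueness for a degenerate diffusion system for heat-conducting gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cross-diffusion system for the density $\rho$ and the temperature $\theta$ of a rarefied gas is studied under no-flux boundary conditions. It degenerates at zero temperature, and only weak solutions were known to exist globally. We construct, in every dimension, global solutions that are smooth and strictly positive for $t>0$ and converge exponentially to equilibrium. The data are bounded, measurable, and lie below a characteristic curve; it suffices that $\theta^0\sqrt{1+\rho^0}\le 1/3$. For arbitrary data of finite mass, energy, and entropy in at most three dimensions, we construct entropy solutions. They obey weak--strong uniqueness and converge exponentially if the initial density is bounded. The regularity proof combines invariant regions, a Liouville theorem, and a blow-up argument with two time scales.
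\end{abstract}

\keywords{Cross-diffusion, energy transport, classical solutions, invariant regions, Liouville theorem, weak--strong uniqueness.}
\subjclass[2020]{35K51, 35K65, 35B65, 35B40.}
\maketitle

\section{Introduction}

We study the regularity, uniqueness, and large-time behavior of solutions to
\begin{equation}\label{eq}
 \pa_t\rho=\Delta(\rho\theta),\quad
 \pa_tE=\Delta\Big(\theta+\frac52\rho\theta^2\Big)\quad\text{in }\Omega,\ t>0,
\end{equation}
where $\Omega\subset\R^d$ is a bounded domain and $E=\theta+\frac32\rho\theta$. The system describes a gas that exchanges energy with a heat-conducting background \cite[Section 2]{FJSZ}. We write
$$
 m=1+\tfrac32\rho,\quad u=\rho\theta,\quad v=\theta+\tfrac52\rho\theta^2,\quad
 U=(\rho,E),\quad F(U)=(u,v).
$$
Then \eqref{eq} reads $\pa_tU=\Delta F(U)$, and we impose
\begin{equation}\label{bc}
 \na F(U)\cdot\nu=0\quad\text{on }\pa\Omega,\qquad U(0)=U^0\quad\text{in }\Omega.
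\end{equation}
The spatial mean $\bar U=(\bar\rho,\bar E)$ is conserved. The entropy density $h=\rho\log\rho-m\log\theta$ is convex in $U$. With $a=\sqrt u$ and $\ell=\log\theta$, its gradient is $\xi=Dh=(\log u-\frac52\ell+\frac52,-1/\theta)$, and its dissipation is
\begin{equation}\label{D}
 \D(U)=\int_\Omega\na\xi:\na F\,dx
 =\int_\Omega\Big(4|\na a|^2+\big(1+\tfrac52a^2\big)|\na\ell|^2\Big)dx.
\end{equation}
This controls $\na\rho$ only where $\theta$ stays away from zero, and it gives no pointwise bounds. We show that, on a large set of data, the degenerate state $\theta=0$ is left immediately and never reached again.

\subsection{State of the art}

Favre, J\"ungel, Schmeiser, and Zamponi \cite{FJSZ} proved that \eqref{eq}--\eqref{bc} has global weak solutions for $d=3$. Their theorem does not address boundedness, positivity of $\rho$, uniqueness, or decay, and we know of no later work that does. Weak solutions of the related model without background were constructed in \cite{ZaJu}. Local classical solutions are provided by Amann's theory \cite{Ama}.

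The theorem in \cite{FJSZ} is stated for integrable data, but its proof uses $\rho^0,E^0\in H^1(\Omega)'$. The asserted bound $E\in L^2(\Omega\times(0,T))$ does need an extra hypothesis. Indeed, for $\rho^0=0$ and $\theta^0=1+|x-x_0|^{-11/4}$ with $x_0\in\Omega$, the temperature solves the heat equation with a datum outside $H^1(\Omega)'$, and the bound fails. Theorem \ref{thm.weak} below covers integrable data.

Bounded solutions to certain entropy-dissipating systems are partially regular \cite{BRZ}; the proof adapts the excess decay method of \cite{GiSt} to relative entropies. Everywhere regularity has been derived from an auxiliary scalar subsolution under structural conditions \cite{Caf,LeNg,Wie}. We use both ideas. Invariant regions go back to \cite{CCS} and were applied to cross-diffusion in \cite{Kue}. Convex functions of Riemann invariants are a device of Lax \cite{Lax}, and the curvature of characteristic curves enters the recent construction of entropies in \cite{CJZ}. For weak--strong uniqueness in other non-isothermal systems, see \cite{Hop}.

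\subsection{Mathematical key ideas}

First, we compute the curvature of the integral curves of the eigenvectors of $DF$. Its sign yields an invariant region that bounds $\rho$ and $\theta$ from above. It also provides a variable $w$, comparable to $\theta$, in which the system is triangular.

Second, a convex function of $w$ serves both as a scalar subsolution and as an entropy. This gives a Liouville theorem for ancient solutions, even if their temperature is not bounded away from zero.

Third, we bound $|\na w|+w|\na\rho|$ by a blow-up argument. This quantity controls exactly the lower-order coefficients of the equation for $w$, so that Harnack's inequality is available during the blow-up. If the temperature at the blow-up points tends to zero, the two diffusion speeds separate. Then $w$ becomes constant on the fast time scale, and $\rho$ solves the heat equation on the slow one. Once the bound is known, Harnack's inequality keeps $\theta$ positive.

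For general data, we use a pseudo-parabolic regularization in the spirit of \cite{NoPe}. It preserves the entropy inequality, the $H^{-1}$ estimate \cite{DLM,FJSZ}, and one family of invariant regions.

\subsection{Main results}

Let $\Omega_T=\Omega\times(0,T)$. A \emph{weak solution} is a pair $\rho,\theta\ge0$ with $U\in L^\infty(0,\infty;L^1(\Omega))$ and $v\in L^1(\Omega_T)$ for all $T$, such that
$$
 \int_0^\infty\!\!\int_\Omega\big(U\pa_t\psi+F(U)\Delta\psi\big)dxdt+\int_\Omega U^0\psi(0)dx=0.
$$
Here $\psi$ vanishes for large $t$, satisfies $\na\psi\cdot\nu=0$, and has bounded $\psi,\pa_t\psi,\Delta\psi$. It is an \emph{entropy solution} if also $a,\ell\in L^2(0,T;H^1(\Omega))$ for all $T$ and
\begin{equation}\label{ei}
 \int_\Omega h(U(t))dx+\int_s^t\D(U)dt'\le\int_\Omega h(U(s))dx
\end{equation}
holds for $s=0$ and a.e.\ $t>0$.

Set $\Gamma=1-\theta+2\rho\theta$. For $0\le w<1$, let $\Theta(\cdot,w)$ be the solution $\theta(\rho)$, $\rho\ge0$, to
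\begin{equation}\label{Theta}
 \frac{d\theta}{d\rho}=-\frac{2\theta^2}{\Gamma+\sqrt{\Gamma^2+4\rho m\theta^2}},\qquad\theta(0)=w.
\end{equation}

\begin{theorem}[Global smooth solutions]\label{thm.smooth}
Let $d\ge1$ and $\pa\Omega\in C^\infty$. Let $\rho^0,\theta^0\in L^\infty(\Omega)$ be nonnegative, neither vanishing identically, and assume that
\begin{equation}\label{cold}
 \theta^0\le\Theta(\rho^0,w_0)\quad\text{for some }w_0<\theta_*:=1-\sqrt{2/5}.
\end{equation}
This holds, in particular, if $\theta^0\sqrt{1+\rho^0}\le1/3$. Then there is a bounded weak solution with $\rho,\theta\in C^\infty(\overline\Omega\times(0,\infty))$. For all $t_0>0$ and $k\in\mathbb N$, there are $c,C,\mu>0$ such that
$$
 \rho(t)\ge c,\quad\theta(t)\ge c,\quad
 \|U(t)-\bar U\|_{C^k(\overline\Omega)}\le Ce^{-\mu t}\quad\text{for }t\ge t_0.
$$
If $\rho^0,\theta^0\in C^3(\overline\Omega)$ are positive and have zero normal derivatives, then $U\in C^{2,1}(\overline\Omega\times[0,\infty))$, and $U$ is the only entropy solution.
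\end{theorem}

The data may be discontinuous, may vanish on open sets, and may have arbitrarily large mass and energy. If $\Delta\theta$ in \eqref{eq} is replaced by $\kappa\Delta\theta$, the substitution $(\theta,t)\mapsto(\theta/\kappa,\kappa t)$ restores \eqref{eq}. Hence the theorem applies to \emph{any} bounded nonnegative, nontrivial data once the heat conductivity satisfies $\kappa\ge3\|\theta^0\sqrt{1+\rho^0}\|_{L^\infty}$.

\begin{theorem}[Entropy solutions for general data]\label{thm.weak}
Let $d\le3$ and $\pa\Omega\in C^{1,1}$. Let $\rho^0,\theta^0\ge0$, $\rho^0\not\equiv0$, and $\rho^0,E^0,h(U^0)\in L^1(\Omega)$. Then there is an entropy solution such that
$$
 E\in L^2(\Omega\times(t_0,T)),\quad v\in L^{3/2}(\Omega\times(t_0,T))\quad\text{for all }0<t_0<T.
$$
If $\rho^0\in L^\infty(\Omega)$, there are $C,\mu>0$ such that
$$
 \rho\le C(1+\theta)\quad\text{a.e.},\qquad
 \|U(t)-\bar U\|_{L^1(\Omega)}\le Ce^{-\mu t}\quad\text{for a.e. }t>0.
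$$
\end{theorem}

For $\rho^0\equiv0$, the problem reduces to the heat equation.

\begin{theorem}[Weak--strong uniqueness]\label{thm.wsu}
Let $d\ge1$ and $\pa\Omega\in C^{1,1}$. If $\hat U\in C^{2,1}(\overline\Omega\times[0,T])$ solves \eqref{eq}--\eqref{bc} and has positive components, then every entropy solution with the same data equals $\hat U$ in $\Omega_T$.
\end{theorem}

We do not prove global smoothness without \eqref{cold}. The number $\theta_*$ is the exact threshold for the maximum principle on which our proof rests; see the end of Section \ref{sec.inv}.

Section \ref{sec.inv} contains the invariant regions. The three theorems are proved in Sections \ref{sec.smooth}, \ref{sec.weak}, and \ref{sec.wsu}.

\section{Characteristic curves and invariant regions}\label{sec.inv}

Along a curve $\theta(\rho)$ with slope $\sigma$, we have
$$
 \frac{dU}{d\rho}=(1,S),\quad S=m\sigma+\tfrac32\theta,\qquad
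 \frac{dF}{d\rho}=\big(\theta+\rho\sigma,\,(1+5u)\sigma+\tfrac52\theta^2\big).
$$
Thus $(1,S)$ is an eigenvector of $A=DF(U)$, with eigenvalue $\theta+\rho\sigma$, if and only if
\begin{equation}\label{char}
 \rho m\sigma^2-\Gamma\sigma-\theta^2=0.
\end{equation}
The eigenvalues are
$$
 \lambda_\pm=\theta+\frac{\Gamma\pm\sqrt{\Gamma^2+4\rho m\theta^2}}{2m}.
$$
Their sum is $(1+\theta+5u)/m$ and their product is $v/m$, so both are positive for $\theta>0$. The positive root of \eqref{char} defines the \emph{fast curves}. The negative root defines the \emph{slow curves}, which include \eqref{Theta}. Each curve has the same slope $S$ in the $U$-plane and in the $F$-plane.

Differentiating \eqref{char} along a curve gives $(\rho m\sigma^2+\theta^2)\sigma'=-\sigma^2((2+\rho)\sigma-4\theta)$. Since $S'=3\sigma+m\sigma'$, we obtain
\begin{equation}\label{curv}
 S'=\frac{\sigma N}{\rho m\sigma^2+\theta^2},\qquad
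 N=2m(\rho-1)\sigma^2+4m\theta\sigma+3\theta^2.
\end{equation}

\subsection{Fast curves}

For $r\ge1$, the fast curve starting at $(\rho,\theta)=(r,0)$ exists for all $\rho\ge r$, because $0<\sigma\le C(1+\theta)/\rho$. These curves foliate the region below the curve with $r=1$. Let $\omega(U)$ be the label $r$ in that region, and set $\omega=1$ elsewhere. Then $\omega$ is continuous, it is smooth where $\omega>1$, and $\omega\le\max\{1,\rho\}$.

By \eqref{curv}, $S'\ge0$ on these curves, and $du/d\rho=\lambda_+>0$. Hence each set $\{\omega\le r\}$ is the epigraph of a convex function in the $F$-plane. Moreover, $\sigma\ge\Gamma/(\rho m)\ge\theta/\rho$ for $\rho\ge4$. The curves therefore grow at least linearly, and
\begin{equation}\label{rhobd}
 \omega\le r\quad\Longrightarrow\quad\rho\le C_r(1+\theta).
\end{equation}

Let $J_\eps=(1-\eps\Delta)^{-1}$, with Neumann conditions.

\begin{lemma}[Density bound]\label{lem.omega}
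Let $U$ be positive and continuous on $\overline\Omega\times[0,T]$. Suppose that, for $t>0$, it solves classically either \eqref{eq}--\eqref{bc} or $\pa_tU=\eps^{-1}(J_\eps F(U)-F(U))$. Then $\max_{\overline\Omega}\omega(U(t))$ is nonincreasing. In particular, $\rho\le C(1+\theta)$, where $C$ depends only on $\|\rho^0\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Let the maximum at time $t$ exceed one and be attained at $x_0$. The gradient of $\omega$ with respect to $F$ annihilates the fast eigenvector, so it is a left eigenvector for $\lambda_-$. Thus $D_U\omega=\lambda_-D_F\omega$. By convexity of the sublevel set, $\varphi=D_U\omega(U(x_0,t))\cdot F(U(\cdot,t))$ is maximal at $x_0$. Now $\pa_t\omega(x_0,t)$ equals $\Delta\varphi(x_0)$ or $\eps^{-1}(J_\eps\varphi-\varphi)(x_0)$, and both are nonpositive. If $x_0\in\pa\Omega$, the Neumann condition gives $\na\varphi(x_0)=0$, so that $\Delta\varphi(x_0)\le0$ still holds.
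\end{proof}

\subsection{Slow curves}

Let $0<\theta<1$, $q=-\sigma/\theta>0$, and $\zeta=1/\theta-1$. Equation \eqref{char} becomes $\rho mq^2+(\zeta+2\rho)q=1$. In particular, $q\le1/(\zeta+2\rho)$, and
\begin{equation}\label{N}
 \frac N{\theta^2}=q(3\zeta-4-2q)+\rho(5m-3)q^2\ge q\Big(3\zeta-4-\frac2\zeta\Big).
\end{equation}
The last factor is positive exactly when $\zeta>(2+\sqrt{10})/3$, that is, when $\theta<\theta_*$. Slow curves are decreasing in the $(\rho,\theta)$-plane. Hence those with $0<w<\theta_*$ are strictly concave in the $U$-plane.

For $w_0=4/11<\theta_*$, we have $-\pa_\rho\log\Theta\le(7/4+2\rho)^{-1}$, and so
$$
 \Theta(\rho,4/11)\ge\tfrac4{11}\big(1+\tfrac87\rho\big)^{-1/2}\ge\tfrac13(1+\rho)^{-1/2}.
$$
This proves the sufficient condition in Theorem \ref{thm.smooth}.

Fix $R>0$ and $0<w_0<\theta_*$. The set
$$
 \K=\{U:\ 0\le\rho\le R,\ 0\le\theta\le\Theta(\rho,w_0)\}
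$$
is compact and convex. The function $\Theta$ is smooth up to $w=0$, with $\Theta_w>0$, $\Theta(\rho,0)=0$, and $\Theta_w(\rho,0)=1$. We may therefore use $(\rho,w)\in[0,R]\times[0,w_0]$ as coordinates on $\K$. On $\K$, the quantities $\lambda:=\lambda_+$ and $\lambda_+-\lambda_-$ are bounded above and below, while $\theta$, $q$, and $\lambda_-$ are comparable to $w$. By \eqref{curv} and \eqref{N}, $-S_\rho$ is comparable to $w^2$.

\begin{lemma}[Triangular form]\label{lem.tri}
Smooth solutions with values in $\K$ and $w>0$ satisfy
\begin{align}
 \pa_tw&=\lambda\Delta w-\gamma_1w^3|\na\rho|^2+\gamma_2w\na\rho\cdot\na w+\gamma_3|\na w|^2,\label{W}\\
 \pa_t\rho&=\Delta\big(wg(\rho,w)\big).\label{R}
\end{align}
The $\gamma_i(\rho,w)$ are bounded and smooth for $w>0$, and $\gamma_1\ge c>0$. The function $g$ is smooth on $\K$, with $g(\rho,0)=\rho$ and $wg_\rho=\lambda_-$.
\end{lemma}

\begin{proof}
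The vector $n=(-S,1)$ is a left eigenvector of $A$ for $\lambda$. We have $n\cdot U_\rho=0$, $n\cdot U_w=m\Theta_w$, and $F_\rho=\lambda_-(1,S)$. Hence $n\cdot F_{\rho\rho}=\lambda_-S_\rho$ and $n\cdot F_{\rho w}=\lambda_-S_w$. Multiplying $\pa_tU=\Delta F$ by $n$ gives
$$
 m\Theta_w(\pa_tw-\lambda\Delta w)
 =\lambda_-S_\rho|\na\rho|^2+2\lambda_-S_w\na\rho\cdot\na w+n\cdot F_{ww}|\na w|^2,
$$
which is \eqref{W}. Finally, $g=\rho\Theta/w$.
\end{proof}

At a spatial maximum of $w$, equation \eqref{W} gives $\pa_tw\le0$. This holds throughout $\{w<\theta_*\}$, so \eqref{cold} is preserved by positive classical solutions. By Lemma \ref{lem.omega}, such solutions stay in $\K$, with $R$ depending only on $\|\rho^0\|_{L^\infty}$.

At $\rho=0$, \eqref{N} is an equality. Thus $\gamma_1(0,w)<0$ for $\theta_*<w<1$, and the maximum of $w$ can then increase.

\section{Proof of Theorem \ref{thm.smooth}}\label{sec.smooth}

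We write $Q_r=B_r\times(-r^2,0]$ and
$$
 \Lambda=|\na w|+w|\na\rho|.
$$

\subsection{Scalar estimates}

Consider the uniformly parabolic equation
\begin{equation}\label{lin}
 \pa_tz=a_{ij}\pa_{ij}z+b\cdot\na z+b_0z
\end{equation}
with bounded measurable coefficients. We use the following standard results \cite{LSU,Lie}.
\begin{itemize}
\item (Krylov--Safonov.) Strong solutions in $Q_r$, $r\le1$, satisfy $[z]_{C^{\alpha,\alpha/2}(Q_{3r/4})}\le Cr^{-\alpha}\sup_{Q_r}|z|$ for some $\alpha>0$. If $z\ge0$, then $z(x,s)\le Cz(y,t)$ for $s<t$. Here $C$ depends on the scaled time lag and the scaled distance to the parabolic boundary.
\item (Weak Harnack inequality.) If $z\ge0$ is a supersolution to $\pa_tz=\diver(\lambda\na z)$ in $Q_3$ and $0<\delta<1$, then $\int_{B_2\times(-4,-\delta)}z\le C_\delta\inf_{Q_{\sqrt\delta/2}}z$.
\item The $W^{2,1}_p$ estimates for uniformly continuous $a_{ij}$ and the Schauder estimates hold in the interior and under Neumann conditions.
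\end{itemize}
Equation \eqref{W} has the form \eqref{lin}, with
\begin{equation}\label{coef}
 |b|\le C\Lambda,\qquad-C\Lambda^2\le b_0\le0.
\end{equation}

Near $\pa\Omega$, we extend solutions by even reflection in boundary normal coordinates. The Laplacian becomes the Laplace--Beltrami operator of a Lipschitz metric, and the extended functions are strong solutions. Thus Harnack's inequality holds up to the boundary. In a blow-up, after a linear change of variables, the metric tends locally uniformly to the Euclidean one and the first-order coefficients tend to zero. The $W^{2,1}_p$ estimates are uniform in this process, so we keep writing $\Delta$.

\begin{lemma}[Higher regularity]\label{lem.boot}
Suppose that a solution with values in $\K$ satisfies $w\ge c$ and $\Lambda\le C$ in a cylinder or in $\Omega\times(t_1,t_2)$. Then it is bounded in $W^{2,1}_p$ and $C^k$, for all finite $p$ and $k$, away from the parabolic boundary of the cylinder or from $t=t_1$, respectively. The $W^{2,1}_p$ bound also holds for reflected solutions.
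\end{lemma}

\begin{proof}
The function $U$ is Lipschitz in $x$, and $\pa_tU$ is the divergence of a bounded field. Averaging over balls of radius $|t-s|^{1/2}$ shows that $U$ is $\frac12$-H\"older in $t$. Apply the $W^{2,1}_p$ estimate first to \eqref{W} and then to \eqref{R}, written as $\pa_t\rho=\lambda_-\Delta\rho+u_w\Delta w+O(|\na U|^2)$. For $p>d+2$, the gradients are then H\"older continuous. Schauder estimates, applied repeatedly in the same order, give the rest.
\end{proof}

\begin{lemma}[Flatness near small values]\label{lem.flat}
Let $0<z\le1$ solve \eqref{lin} in $Q_1$, and let $\eps=z(0,0)$ be small. Then $|z/\eps-1|\le C\eps^{\alpha/12}$ in $Q_{\eps^{1/3}}$.
\end{lemma}

\begin{proof}
Set $Z(r)=\sup_{Q_r}z$. There is a dyadic $r\in[\eps^{1/4},1]$ with $Z(r)\le2^5Z(r/2)$, since otherwise iteration would give $\eps\le\eps^{5/4}$. By the H\"older estimate, $z\ge2^{-6}Z(r)$ at some point of $Q_{3r/4}$ with $t\le-cr^2$. Harnack's inequality gives $Z(r)\le C\eps$. By the H\"older estimate again, the oscillation in $Q_{\eps^{1/3}}$ is at most $C\eps(\eps^{1/3}/r)^\alpha\le C\eps^{1+\alpha/12}$.
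\end{proof}

\subsection{A Liouville theorem}

\begin{lemma}[Ancient solutions]\label{lem.liou}
Every smooth solution to \eqref{eq} on $\R^d\times(-\infty,0]$ with values in $\K$ and $w>0$ is constant.
\end{lemma}

\begin{proof}
Let $M=\sup w$, $f(w)=(w-M/2)_+^p$, and $\eta(U)=f(w)$. On $\K\cap\{w\ge M/2\}$, the Hessian $D_U^2w$ is uniformly positive on $\ker D_Uw$, since the slow curves are strictly concave and $\pa w/\pa E>0$. Moreover, $f''\ge(p-1)f'$. For large $p$, this and \eqref{W} yield
\begin{equation}\label{sub}
 D^2\eta\ge cf'(w)I\quad\text{on }\K,\qquad
 \pa_t\eta-\diver(\lambda\na\eta)\le-cf'(w)|\na U|^2.
\end{equation}
For the second inequality, Young's inequality absorbs $f'\na\lambda\cdot\na w$ and the last two terms of \eqref{W} into $-\lambda f''|\na w|^2-\gamma_1w^3f'|\na\rho|^2$.

Let $P_r\in\K$ be the mean of $U$ over $Q_r$, and set $\mathcal E(r)=\fint_{Q_r}|U-P_r|^2$.

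\emph{Step 1: $\mathcal E(L)\to0$ and $w(P_L)\to M$ as $L\to\infty$.}
An index $L$ denotes the rescaling $U_L(x,t)=U(Lx,L^2t)$. The function $z=f(M)-\eta$ is a bounded nonnegative supersolution with infimum zero. The weak Harnack inequality, with $\delta$ arbitrary, gives $z_L\to0$ in $L^1(Q_2)$. Hence $w_L\to M$ in measure.

Test the inequality for $z_L$ with $(z_L+\beta)^{-1/2}\varphi^2$, where $\varphi$ is supported in the interior of $Q_2$. Young's inequality and the limit $\beta\to0$ give
$$
 \iint f'(w_L)|\na U_L|^2\varphi^2\le C_\varphi\iint_{Q_2}z_L^{1/2}\to0.
$$
Let $\chi_0$ be a cutoff that equals one near $M$ and is supported in $(3M/4,\infty)$. Then $\chi_0(w_L)U_L-U_L\to0$ in $L^2(Q_2)$, and $\na(\chi_0(w_L)U_L)\to0$ locally in $L^2$. Take $0\le\varphi_0\in C_0^\infty(B_1)$ with integral one, and set $c_L(t)=\int U_L\varphi_0dx$. Poincar\'e's inequality and the boundedness of $U$ give $U_L-c_L\to0$ in $L^2(Q_1)$. Therefore
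$$
 c_L'=\int\big(F(U_L)-F(c_L)\big)\Delta\varphi_0\,dx\to0\quad\text{in }L^1(-1,0),
$$
and the claim follows.

\emph{Step 2: A Caccioppoli inequality.}
Let $P\in\K$ with $w(P)\ge3M/4$. Choose $\delta>0$, independent of $P$, such that $w\ge5M/8$ on $\K\cap B_\delta(P)$. The function $\eta_P=\eta(U)-\eta(P)-D\eta(P)(U-P)$ is convex on $\K$ and uniformly convex near $P$. It is thus comparable to $|U-P|^2$ on all of $\K$.

Let $\chi(U)$ be a cutoff supported in $B_\delta(P)$ and equal to one on $B_{\delta/2}(P)$. Since $\lambda\na\eta=D\eta(U)\na F$, inequality \eqref{sub} implies
$$
 \pa_t\eta_P+cf'|\na U|^2\le\diver j-\Delta\psi,
$$
where
$$
 \psi=(1-\chi)D\eta(P)F,\qquad
 j=\big(D\eta(U)-\chi D\eta(P)\big)\na F-\big(D\eta(P)F\big)\na\chi.
$$
We have $|\psi|\le C|U-P|^2$. Considering separately the three ranges of $|U-P|$ delimited by $\delta/2$ and $\delta$, we also find $|j|\le C|U-P|f'|\na U|$. Testing with the square of a cutoff yields, for every rescaling of $U$,
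\begin{equation}\label{cacc}
 \sup_{-1/4<t\le0}\int_{B_{1/2}}|U-P|^2+\iint_{Q_{1/2}}f'(w)|\na U|^2\le C\iint_{Q_1}|U-P|^2.
\end{equation}

\emph{Step 3: Excess decay.}
We claim that there are $\vartheta\in(0,\frac14)$ and $\eps_0>0$ such that
\begin{equation}\label{decay}
 w(P_r)\ge3M/4,\quad\mathcal E(r)\le\eps_0\quad\Longrightarrow\quad
 \mathcal E(\vartheta r)\le\tfrac14\mathcal E(r).
\end{equation}
The matrices $A(P)$ in question are uniformly diagonalizable, with eigenvalues in a compact subset of $(0,\infty)$. Hence a solution to $\pa_tV=A(P)\Delta V$ with $\fint_{Q_1}|V|^2\le1$ has excess at most $C_0\vartheta^2$ on $Q_\vartheta$. Fix $\vartheta$ with $C_0\vartheta^2\le1/8$.

If \eqref{decay} fails for every $\eps_0$, there are rescalings $U_k$ violating it at $r=1$, with means $P_k\to P$ and excess $\eps_k^2\to0$. Set $V_k=(U_k-P_k)/\eps_k$. Since
$$
 \pa_tV_k=\Delta\big(A(P_k)V_k+O(\eps_k|V_k|^2)\big),
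$$
any weak limit $V$ solves $\pa_tV=A(P)\Delta V$.

Let $\chi_k=\chi(U_k)$, with the cutoff centered at $P_k$. By \eqref{cacc}, both $\chi_kV_k$ and $(1-\chi_k)/\eps_k$ are bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on $Q_{1/2}$. Hence they are bounded in $L^p(Q_{1/2})$ for some $p>2$, and so is $V_k$. Furthermore,
$$
 \|(1-\chi_k)V_k\|_{L^1}\le C\eps_k\|V_k\|_{L^2}^2\to0.
$$
Thus, on $Q_{1/4}$, the spatial mollification of $V_k$ at scale $\beta$ differs from $V_k$ by at most $C\beta+o(1)$ in $L^1$. For fixed $\beta$, these mollifications are compact, because $\pa_tV_k$ is bounded in $L^2_tH^{-2}_x$. A subsequence of $V_k$ therefore converges in $L^1(Q_{1/4})$ and, by interpolation, in $L^2(Q_{1/4})$. This contradicts the choice of $\vartheta$.

\emph{Step 4: Conclusion.}
We have $|P_{\vartheta r}-P_r|\le C\mathcal E(r)^{1/2}$. By Step 1, \eqref{decay} can therefore be iterated indefinitely from any sufficiently large $L$. Choosing $L=\vartheta^{-k}r$ gives $\mathcal E(r)\le4^{-k}\mathcal E(L)\to0$ as $k\to\infty$. So $U$ is constant on every $Q_r$.
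\end{proof}

\subsection{Gradient estimate}

\begin{lemma}[Universal gradient bound]\label{lem.grad}
There is $C=C(\Omega,R,w_0)$ such that every smooth solution on $\overline\Omega\times(0,T)$ with no-flux boundary conditions, values in $\K$, and $w>0$ satisfies $\Lambda\le C\min\{t,1\}^{-1/2}$.
\end{lemma}

\begin{proof}
By time translation, it suffices to bound $\sqrt t\,\Lambda$ for solutions that are smooth on $\overline\Omega\times[0,T]$, $T\le1$. Suppose that the maxima of $\sqrt t\,\Lambda$ tend to infinity along a sequence of solutions. Let them be attained at $(x_k,t_k)$, and set $M_k=\Lambda(x_k,t_k)$. Then $M_k^2t_k\to\infty$, and $\Lambda\le2M_k$ for $t_k/4\le t\le t_k$.

We rescale around $(x_k,t_k)$, by $M_k^{-1}$ in space and $M_k^{-2}$ in time, reflecting at the boundary if necessary. This gives solutions $(\rho_k,w_k)$ on cylinders exhausting $\R^d\times(-\infty,0]$, with
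$$
 \Lambda\le2,\qquad\Lambda(0,0)=1.
$$
By \eqref{coef}, the $w_k$ solve equations \eqref{lin} with uniformly bounded coefficients. We pass to a subsequence along which $w_k(0,0)$ converges.

\emph{Case 1: The limit is positive.}
We first show that the $w_k$ are locally uniformly bounded away from zero. Otherwise, Harnack's inequality provides $t_1<0$ such that, along a subsequence, $w_k(\cdot,t_1)\to0$ locally uniformly. For large $C$, the function $\delta e^{C(t-t_1)}(1+|x|^2)$ is a supersolution. Since $w_k\le1$, comparison on $B_{\delta^{-1/2}}\times(t_1,0]$ gives $\lim w_k(0,0)\le\delta e^{C|t_1|}$ for every $\delta>0$, a contradiction.

By Lemma \ref{lem.boot}, a subsequence now converges locally uniformly, together with its spatial gradients. The limit is a smooth ancient solution in $\K$ with $w>0$ and $\Lambda(0,0)=1$. This contradicts Lemma \ref{lem.liou}.

\emph{Case 2: $\eps:=w_k(0,0)\to0$.}
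Define
$$
 W(y,\tau)=\eps^{-1}w_k(\eps y,\eps^2\tau),\qquad Y(y,\tau)=\rho_k(\eps y,\eps^2\tau).
$$
By Lemma \ref{lem.flat}, $W\to1$ uniformly on $Q_{\eps^{-2/3}}$. On this cylinder, $|\na W|+W|\na Y|\le2$, and this expression equals one at the origin. Equations \eqref{W}--\eqref{R} become
\begin{equation}\label{two}
 \pa_\tau W=\lambda(Y,\eps W)\Delta W+O(\eps),\qquad
 \pa_\tau Y=\eps\Delta\big(Wg(Y,\eps W)\big).
\end{equation}
As in Lemma \ref{lem.boot}, $Y$ is uniformly H\"older continuous. So is $\eps W$, by the Krylov--Safonov estimate for $w_k$. Fix $p>d+2$. The $W^{2,1}_p$ estimate for the first equation shows that
\begin{equation}\label{small}
 \|W-1\|_{W^{2,1}_p(Q)}\to0,
\end{equation}
uniformly over the translates $Q$ of $Q_1$ with vertex in $Q_{\eps^{-2/3}/2}$. In particular, $\na W\to0$ uniformly there, and $|\na Y(0,0)|\to1$.

Now use the slow time $s=\eps\tau$. In the variables $(y,s)$, the cylinders $Q_{\eps^{-2/3}/2}$ still exhaust $\R^d\times(-\infty,0]$. A bounded $s$-interval consists of $O(1/\eps)$ unit $\tau$-intervals, and $ds=\eps\,d\tau$. Hence \eqref{small} gives $\Delta W\to0$ in $L^p_{\rm loc}(dy\,ds)$. Since $g_\rho=1+O(\eps)$ and $g_{\rho\rho}=O(\eps)$, the second equation in \eqref{two} reads
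$$
 \pa_sY=Wg_\rho\,\Delta Y+O\big(\eps+|\na W|+|\Delta W|\big),\qquad Wg_\rho\to1\text{ uniformly}.
$$
Thus $Y$ is locally bounded in $W^{2,1}_p$ in the variables $(y,s)$. A subsequence converges, with its spatial gradient, to a bounded ancient solution to the heat equation. Such a solution is constant, which contradicts $|\na Y(0,0)|\to1$.
\end{proof}

\subsection{Global existence and decay}

\emph{Step 1: Regular data.}
Let $U^0\in C^1(\overline\Omega)$ be positive and satisfy \eqref{cold}, and let $p>d$. The eigenvalues of $A$ are positive. By Amann's theorem \cite{Ama}, there is a maximal solution in $C([0,T^*);W^{1,p}(\Omega))$ that is positive and is smooth for $t>0$. Moreover, $T^*=\infty$ if, on bounded time intervals, the solution stays bounded in $W^{1,p}(\Omega)$ and its components stay bounded away from zero. By Section \ref{sec.inv}, the solution takes values in $\K$.

Let $0<t_0<T^*$. By Lemma \ref{lem.grad}, the coefficients in \eqref{coef} are bounded for $t\ge t_0/4$. Energy conservation and $E\le(1+\frac32R)w$ give $\max w(t)\ge c\bar E$. Harnack's inequality therefore yields
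$$
 \min w(t)\ge c\max w(t-t_0/8)\ge c\bar E\quad\text{for }t\ge t_0/2.
$$
Lemma \ref{lem.boot} now bounds all derivatives for $t\ge3t_0/4$. Harnack's inequality for
$$
 \pa_t\rho=\theta\Delta\rho+2\na\theta\cdot\na\rho+\rho\Delta\theta
$$
gives, in the same way, $\rho\ge c\bar\rho$ for $t\ge t_0$. The constants depend only on $\Omega$, $R$, $w_0$, $\bar U$, $t_0$, and the order of the derivatives. Hence $T^*=\infty$.

\emph{Step 2: Bounded data.}
Set $U_n^0=e^{\Delta/n}U^0$, using the Neumann heat semigroup. These data are smooth and positive, and they have mean $\bar U$. They satisfy $\rho_n^0\le\|\rho^0\|_{L^\infty}$ and, by convexity, \eqref{cold}. The estimates of Step 1 are thus uniform in $n$. A subsequence converges with all derivatives on compact subsets of $\overline\Omega\times(0,\infty)$. By dominated convergence, the limit is a weak solution with datum $U^0$.

\emph{Step 3: Decay and uniqueness.}
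For $t\ge t_0$, the solution stays in a compact subset of $(0,\infty)^2$. There, $H=\int_\Omega(h(U)-h(\bar U))dx$ is comparable to $\|U-\bar U\|_{L^2}^2$, and $\D(U)$ is comparable to $\|\na U\|_{L^2}^2$. Poincar\'e's inequality gives $H'=-\D\le-cH$. Interpolation with the uniform derivative bounds gives exponential decay in every $C^k$.

For positive $C^3$ data with zero normal derivatives, Step 1 applies with every $p$. Then $U$ is H\"older continuous and $|\na U|^2\in L^\infty_tL^{p/2}_x$ up to $t=0$. The successive $W^{2,1}_p$ and Schauder estimates of Lemma \ref{lem.boot} thus hold up to $t=0$ and give $U\in C^{2,1}$. Uniqueness follows from Theorem \ref{thm.wsu}, whose proof is independent of this section. \qed

\section{Proof of Theorem \ref{thm.weak}}\label{sec.weak}

For $f$ of mean zero, set $\|f\|_{-1}^2=\langle f,(-\Delta)^{-1}f\rangle\in[0,\infty]$. Since $h+E=\rho\log\rho+m(\theta-\ell)$, bounds on the entropy and energy control $\rho\log\rho$ and $\ell$ in $L^1(\Omega)$. From $v\le E+\frac53E^2$, we obtain
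\begin{equation}\label{alg}
 v(E-\bar E)\ge\tfrac12vE-C,\qquad\theta^2+u^2\theta+v^{3/2}\le C(1+vE).
\end{equation}

\subsection{Duality and compactness}

The first lemma holds in every dimension.

\begin{lemma}[Duality inequality]\label{lem.dual}
Let $U$ be a weak solution and $\hat U$ a bounded weak solution with the same mean energy. For $s=0$ and for a.e.\ $s>0$, we have, for a.e.\ $t>s$,
$$
 \|(E-\hat E)(t)\|_{-1}^2+2\int_s^t\!\!\int_\Omega(v-\hat v)(E-\hat E)\le\|(E-\hat E)(s)\|_{-1}^2.
$$
\end{lemma}

\begin{proof}
An index $\delta$ denotes the action of $e^{\delta\Delta}$. Testing $\pa_t(E_\delta-\hat E_\delta)=\Delta(v_\delta-\hat v_\delta)$ with $(-\Delta)^{-1}(E_\delta-\hat E_\delta)$ gives equality for the smoothed functions. Let $\delta\to0$. The norms converge monotonically, Fatou's lemma applies to $v_\delta E_\delta\ge0$, and each remaining product has a bounded factor.
\end{proof}

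\begin{lemma}[Compactness]\label{lem.comp}
Let $\pa_tU_n=\Delta F(\tilde U_n)$ in the sense of distributions. Assume, for every $T$, that
\begin{itemize}
\item $\rho_n\log\rho_n$, $E_n$, and $\ell_n$ are bounded in $L^\infty(0,T;L^1(\Omega))$;
\item $F(\tilde U_n)$ is bounded in $L^1(\Omega_T)$, and $v_n$ is equi-integrable on $\Omega_T$;
\item $(\tilde a_n,\tilde\ell_n)$ is bounded in $L^2(0,T;H^1(\Omega))$, and $(\tilde a_n-a_n,\tilde\ell_n-\ell_n)\to0$ in $L^2(\Omega_T)$.
\end{itemize}
Then, along a subsequence, $(a_n,\ell_n)\to(a,\ell)$ a.e., and $U_n\to U$, $F(U_n)\to F(U)$ in $L^1(\Omega_T)$. Moreover,
$$
 \int_s^t\D(U)\le\liminf\int_s^t\D(\tilde U_n),\qquad
 \int_\Omega h(U(t))\le\liminf\int_\Omega h(U_n(t))\quad\text{for a.e. }t.
$$
If $\rho_n\le C(1+\theta_n)$, the entropies converge for a.e.\ $t$.
\end{lemma}

\begin{proof}
The sequence $\rho_n$ is equi-integrable. Since $\theta\le v$ and $u\le L\rho+v/L$ for every $L>0$, so are $U_n$ and $F(U_n)$. Let $\pi_{x,t}$ be a Young measure generated by $(a_n,\ell_n)$. For $g\in C_0^1(\R^2)$, the sequence $g_n=g(\tilde a_n,\tilde\ell_n)$ is bounded in $L^\infty\cap L^2_tH^1_x$.

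We argue as in \cite[Lemma 5.1]{Lio}. For $\psi\in C_0^\infty(\Omega_T)$ and a symmetric spatial mollifier $\varphi_\delta$,
$$
 \iint\psi U_ng_n=\iint\psi U_n(g_n-g_n*\varphi_\delta)+\iint\big((\psi U_n)*\varphi_\delta\big)g_n.
$$
By equi-integrability, the first term on the right tends to zero with $\delta$, uniformly in $n$. For fixed $\delta$, the equation bounds $(\psi U_n)*\varphi_\delta$ in $W^{1,1}(\Omega_T)$, so this factor converges strongly. It follows that $\langle\pi,Ug\rangle=\langle\pi,U\rangle\langle\pi,g\rangle$ a.e.

As $g$ is arbitrary, $U$ is constant $\pi_{x,t}$-almost everywhere. The map $(a,\ell)\mapsto U$ is injective, so $\pi_{x,t}$ is a Dirac mass. This gives the convergences.

The gradients of $\tilde a_n,\tilde\ell_n$ converge weakly in $L^2$, and $\tilde a_n\to a$ strongly in $L^2$. Hence \eqref{D} is lower semicontinuous. Fatou's lemma applies to $h+E$. Finally, $\rho\le C(1+\theta)$ implies $|h|\le C(1+E+|\ell|)$. In this case $h(U_n)\to h(U)$ in $L^1(\Omega_T)$, by Vitali's theorem.
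\end{proof}

\subsection{Solution of the approximate problem}

Let $U^0$ be continuous and positive on $\overline\Omega$. Consider the ordinary differential equation in $C(\overline\Omega;\R^2)$
\begin{equation}\label{ode}
 \pa_tU=\Delta J_\eps F(U)=\eps^{-1}\big(J_\eps F(U)-F(U)\big).
\end{equation}
It conserves mass and energy. To see that its solution is global, set $\Psi=\int_0^tv\,ds$. Then $\eps(E-E^0)=J_\eps\Psi-\Psi$, and iteration gives $\Psi\le J_\eps^k\Psi+k\eps\|E^0\|_{L^\infty}$. For large $k$, $J_\eps^k$ maps $L^1$ to $L^\infty$. Since $\|v\|_{L^1}\le C\|E\|_{L^\infty}$, we find
$$
 \|E(t)\|_{L^\infty}\le C_\eps\Big(1+\int_0^t\|E\|_{L^\infty}ds\Big).
$$
So $E$ is bounded on finite time intervals, and Lemma \ref{lem.omega} bounds $\rho$. On such intervals $\pa_tU\ge-CU$ componentwise, so both components stay away from zero.

The map $F$ is a bijection of $(0,\infty)^2$. Define $\tilde U$ by $F(\tilde U)=J_\eps F(U)$. With $\Phi(z)=z-1-\log z$, a direct computation gives
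\begin{align*}
 (\xi-\tilde\xi)\cdot(F-\tilde F)
 &=(u-\tilde u)\log\frac u{\tilde u}
 +\big(1+\tfrac52u\big)\Phi\Big(\frac\theta{\tilde\theta}\Big)
 +\big(1+\tfrac52\tilde u\big)\Phi\Big(\frac{\tilde\theta}\theta\Big)\\
 &\ge4(a-\tilde a)^2+(\ell-\tilde\ell)^2.
\end{align*}
We test \eqref{ode} with $\xi=\tilde\xi+(\xi-\tilde\xi)$ and obtain
\begin{equation}\label{aei}
 \frac d{dt}\int_\Omega h(U)dx+\D(\tilde U)
 +\frac1\eps\int_\Omega\big(4(a-\tilde a)^2+(\ell-\tilde\ell)^2\big)dx\le0.
\end{equation}
Furthermore, $(1-\eps\Delta)\pa_tE=\Delta v$ implies
$$
 \frac12\frac d{dt}\big(\|E-\bar E\|_{-1}^2+\eps\|E-\bar E\|_{L^2}^2\big)=-\int_\Omega v(E-\bar E)dx.
$$
By \eqref{alg}, $vE$ is bounded in $L^1(\Omega_T)$ and $v$ in $L^{3/2}(\Omega_T)$, uniformly in $\eps$.

Lemma \ref{lem.comp} therefore applies as $\eps\to0$. Since $J_\eps\to I$ strongly on $L^1$, also $F(\tilde U)$ converges to the same limit as $F(U)$. The limit is an entropy solution with $vE\in L^1(\Omega_T)$. It satisfies $\rho\le C(1+\theta)$, with $C$ depending only on $\|\rho^0\|_{L^\infty}$, and \eqref{ei} holds also for a.e.\ $s<t$.

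\subsection{Integrable data}

Let $U^0$ be as in the theorem, and let $U_n$ be the solutions just constructed for the data $e^{\Delta/n}U^0$. By Jensen's inequality, their initial entropies do not exceed that of $U^0$. We fix $T$, drop the index $n$, and set
$$
 y(t)=\|E(t)-\bar E\|_{-1}^2,\qquad I(t)=\int_t^T\!\!\int_\Omega vE.
$$
Lemma \ref{lem.dual} with $\hat U=\bar U$ and \eqref{alg} give $I\le y+C$. Since $d\le3$, we have $\|u\|_{L^3}\le C(1+\D)$. Interpolating with the conserved energy, we obtain
$$
 y\le C\|E\|_{L^{6/5}}^2\le C\big(\|\theta\|_{L^2}^{2/3}+\|u\|_{L^3}^{1/2}\big).
$$
As $\theta^2\le vE$, it follows that $I\le C(-I')^{1/3}+C(1+\D)^{1/2}$.

By \eqref{ei}, $1+\D\le C/t$ on a subset of $(0,t)$ of measure at least $t/2$. Suppose that $I(t)\ge C_1t^{-1/2}$ with $C_1$ large. Since $I$ is nonincreasing, we then have $I\le C(-I')^{1/3}$ on that subset, which means $(I^{-2})'\ge c$. Integration gives $I(t)^{-2}\ge ct/2$. In either case,
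$$
 I(t)\le Ct^{-1/2},
$$
with $C$ independent of $n$. By the Cauchy--Schwarz inequality,
$$
 \int_{t/2}^t\int_\Omega v\le Ct+C\Big(\int_{t/2}^t\int_\Omega u^2\theta\Big)^{1/2}\Big(\int_{t/2}^t\int_\Omega\theta\Big)^{1/2}\le Ct^{1/4}.
$$
Summing over dyadic intervals gives $\int_0^t\int_\Omega v\le Ct^{1/4}$. Moreover, $v_n$ is bounded in $L^{3/2}(\Omega\times(t,T))$ for each $t>0$. Hence $v_n$ is equi-integrable on $\Omega_T$.

Lemma \ref{lem.comp} with $\tilde U_n=U_n$ now gives an entropy solution with datum $U^0$. On $\Omega\times(t_0,T)$, it satisfies $v\in L^{3/2}$ and $\theta\in L^2$.

It remains to show that $u\in L^2$ there. From $a\in L^\infty_tL^2_x\cap L^2_tH^1_x$, we get $u\in L^{5/3}(\Omega_T)$. Choose $s<t_0$ and $t>T$ with $E(s),E(t)\in L^{5/3}(\Omega)$. In the notation of Lemma \ref{lem.dual},
$$
 \frac d{dt}\int_\Omega(\rho_\delta-\bar\rho)(-\Delta)^{-1}(E_\delta-\bar E)
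 =-\int_\Omega\big(u_\delta(E_\delta-\bar E)+v_\delta(\rho_\delta-\bar\rho)\big).
$$
The operator $(-\Delta)^{-1}$ maps $L^{5/3}$ to $L^\infty$, so the integral on the left is bounded at times $s$ and $t$, uniformly in $\delta$. Fatou's lemma gives $\int_s^t\int_\Omega uE<\infty$, as required.

\subsection{Exponential decay}

Let $\rho^0\in L^\infty(\Omega)$. Then $\rho\le C(1+\theta)$ holds uniformly in $n$ and passes to the limit. By Lemma \ref{lem.comp}, \eqref{ei} holds for a.e.\ $s<t$.

The relative entropy density is
\begin{equation}\label{rel}
 h(U|\hat U)=h(U)-h(\hat U)-\hat\xi\cdot(U-\hat U)
 =\rho\log\frac\rho{\hat\rho}-\rho+\hat\rho+m\Phi\Big(\frac\theta{\hat\theta}\Big).
\end{equation}
Set $H=\int_\Omega h(U|\bar U)dx$. At a fixed time, let $U_*$ be the constant state whose coordinates $(a_*,\ell_*)$ are the means of $(a,\ell)$. These means are bounded uniformly in time, and Poincar\'e's inequality gives
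$$
 \|a-a_*\|_{L^2}^2+\|\ell-\ell_*\|_{L^2}^2\le C\D.
$$
Because $\rho\le C(1+\theta)$, we can fix $L\ge2\bar E$, independent of time, such that $E>L$ implies $\theta\ge1$ and $v\ge2v_*$. Let $X=\int_{\{E>L\}}vE\,dx$.

On $\{E\le L\}$, the functions $\rho$ and $\theta$ are bounded, so
$$
 |U-U_*|+|v-v_*|\le C\big(|a-a_*|+|\ell-\ell_*|\big).
$$
On $\{E>L\}$, we have $E\le v$ and $|U-U_*|^2+h(U|\bar U)\le CvE$. Since the mean minimizes the $L^2$ distance,
$$
 \|U-\bar U\|_{L^2}^2\le\|U-U_*\|_{L^2}^2\le C(\D+X).
$$
On $\{E\le L\}$, formula \eqref{rel} bounds $h(U|\bar U)$ by $C|U-\bar U|^2$ where $|\ell-\ell_*|\le1$, and by $C|\ell-\ell_*|^2$ elsewhere. Consequently,
$$
 H+y\le C(\D+X).
$$
Splitting the domain in the same way,
$$
 \int_\Omega v(E-\bar E)=\int_\Omega(v-v_*)(E-\bar E)
 \ge\frac X4-C\sqrt{\D(\D+X)}\ge\frac X8-C\D.
$$
For small $\delta>0$, inequality \eqref{ei} and Lemma \ref{lem.dual} thus show that $\mathcal L=H+\delta y$ satisfies
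$$
 \mathcal L(t)+c\int_s^t\mathcal L\,dt'\le\mathcal L(s)<\infty\quad\text{for a.e. }0<s<t.
$$
Hence $H$ decays exponentially. By convexity, $h(U|\bar U)\ge c\min\{|U-\bar U|^2,|U-\bar U|\}$, and the $L^1$ estimate follows. \qed

\section{Proof of Theorem \ref{thm.wsu}}\label{sec.wsu}

Let $H(t)=\int_\Omega h(U|\hat U)dx$. We use $\hat\xi$ as a test function in the weak formulation. Together with \eqref{ei}, this gives
\begin{equation}\label{relineq}
 H(t)\le-\int_0^t\Big(\D(U)+\int_\Omega\big(F\cdot\Delta\hat\xi+(U-\hat U)\cdot\pa_t\hat\xi\big)dx\Big)ds.
\end{equation}

\emph{Step 1: The dissipation.}
We expand the squares in \eqref{D} around $\na\hat a$, $\na\hat\ell$, and $\hat a\na\hat\ell$, using
$$
 a\na\ell-\hat a\na\hat\ell=(a-\hat a)\na\hat\ell+\hat a\na(\ell-\hat\ell)+(a-\hat a)\na(\ell-\hat\ell).
$$
The contribution of the last summand is bounded below by $-|\na(\ell-\hat\ell)|^2-C(a-\hat a)^2$. The first of these terms is compensated by the expansion of $|\na\ell|^2$. After integration by parts,
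$$
 \D(U)\ge\D(\hat U)+\int_\Omega\big(\alpha(a-\hat a)+\beta(\ell-\hat\ell)-C(a-\hat a)^2\big)dx,
$$
where
$$
 \alpha=-8\Delta\hat a+5\hat a|\na\hat\ell|^2,\qquad
 \beta=-2\diver\big((1+\tfrac52\hat a^2)\na\hat\ell\big)
$$
are the variational derivatives of $\D$ at $\hat U$, which are bounded functions.

We can also compute the first variation from $\D=\int\na\xi:\na F$. Since $\pa_t\hat\xi=D^2h(\hat U)\Delta\hat F$, this yields the pointwise identity of differentials
$$
 \alpha\,da+\beta\,d\ell=-\pa_t\hat\xi\cdot dU-\Delta\hat\xi\cdot dF\quad\text{at }U=\hat U.
$$
Furthermore, $\D(\hat U)=-\int_\Omega\hat F\cdot\Delta\hat\xi\,dx$. Therefore \eqref{relineq} implies $H(t)\le\int_0^t\int_\Omega\mathcal R$, where
$$
 \mathcal R=C(a-\hat a)^2-\alpha(a-\hat a)-\beta(\ell-\hat\ell)
 -(F-\hat F)\cdot\Delta\hat\xi-(U-\hat U)\cdot\pa_t\hat\xi
$$
vanishes to second order at $U=\hat U$.

Near $\hat U$, we thus have $|\mathcal R|\le Ch(U|\hat U)$. Away from $\hat U$, \eqref{rel} gives $1+\rho+E+|\ell|\le Ch(U|\hat U)$. The only term not covered by this bound is $v$, which is bounded where $E$ is. With $L=1+\max\hat E$, we obtain
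\begin{equation}\label{H}
 H(t)\le C\int_0^tH\,ds+C\int_0^t\!\!\int_{\{E>L\}}v\,dxds.
\end{equation}

\emph{Step 2: The energy flux.}
On $\{E>L\}$, we have
$$
 (v-\hat v)(E-\hat E)\ge v-CE\ge v-Ch(U|\hat U).
$$
On $\{E\le L\}$, we have $|(v-\hat v)(E-\hat E)|\le Ch(U|\hat U)$. Since the initial data agree, Lemma \ref{lem.dual} with $s=0$ gives
$$
 \int_0^t\!\!\int_{\{E>L\}}v\,dxds\le C\int_0^tH\,ds.
$$
We insert this into \eqref{H}. Gronwall's lemma yields $H=0$, and hence $U=\hat U$. \qed

\end{document}
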